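\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Smooth approximation in nonnegative curvature]{Smooth approximation of convex functions on analytic manifolds of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a complete noncompact real-analytic Riemannian manifold of nonnegative sectional curvature. We prove that $M$ has a real-analytic convex exhaustion function, and that every convex function on $M$ is a locally uniform limit of real-analytic convex functions. For exhaustion functions the approximation holds in the $C^0$-fine topology. This solves the smoothing problem of Greene and Wu for analytic metrics of nonnegative curvature. The Hessians of the approximations vanish only in the directions parallel to the soul, so they are positive definite exactly when $M$ is contractible. We deduce inner and outer approximation theorems for compact convex hypersurfaces, and we describe all bounded geodesics of $M$. An explicit analytic metric in dimension three shows that the curvature assumption cannot be dropped.
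\end{abstract}

\maketitle

\section{Main results}

This paper proves the two theorems below. Everywhere except in Theorem~\ref{example} and its proof, $M$ denotes a complete, connected, noncompact real-analytic Riemannian manifold of nonnegative sectional curvature.

\begin{thm}\label{main}
For every convex exhaustion $f\colon M\to\R$ and every continuous $\eps\colon M\to(0,\infty)$ there is a real-analytic convex function $g\colon M\to\R$ such that
$$
f<g<f+\eps,
$$
and such that the kernel of $D^2g$ at each point is the horizontal space of the projection onto the soul.

In particular, $M$ has a real-analytic $1$-Lipschitz convex exhaustion, and every convex function on $M$ is a locally uniform limit of real-analytic convex functions.
\end{thm}

\begin{thm}\label{strong}
These four conditions on $M$ are equivalent.
\begin{enumerate}
\item $M$ is contractible.
\item $M$ has no closed geodesics.
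\item $M$ has a real-analytic strongly convex exhaustion.
\item For every convex exhaustion $f$ and every continuous $\eps\colon M\to(0,\infty)$ there is a real-analytic strongly convex $g$ with $f<g<f+\eps$.
\end{enumerate}
They hold if all sectional curvatures are positive at one point.
\end{thm}

\begin{cor}\label{hypersurfaces}
Let $V\subset M$ be a compact totally convex set with nonempty interior, and let $U\supset\partial V$ be open. Then there is a compact totally convex set $V_I$ with real-analytic boundary such that
$$V\setminus U\subset\operatorname{int}V_I\subset V_I\subset\operatorname{int}V.$$
If $V$ is a sublevel set of a convex function on $M$, there is also a compact totally convex set $V_O$ with real-analytic boundary such that $V\subset\operatorname{int}V_O\subset V_O\subset V\cup U$.
\end{cor}

The structure theory of open manifolds of nonnegative curvature rests on the convex exhaustion of Cheeger and Gromoll~\cite{CG}, which in general is only Lipschitz. A smooth substitute with a known kernel gives geometric information directly.

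\begin{cor}\label{geometry}
Let $\pi\colon M\to S$ be the projection onto the soul.
\begin{enumerate}
\item A geodesic $\R\to M$ is bounded if and only if it is horizontal.
\item Every harmonic map from a closed Riemannian manifold to $M$ has horizontal differential. In particular, closed immersed minimal submanifolds of $M$ have dimension at most $\dim S$.
\item The critical set of any function $g$ as in Theorem~\ref{main} is a nondegenerate critical manifold, and $\pi$ maps it isometrically onto $S$.
\end{enumerate}
\end{cor}

Here is our terminology. A function is \emph{convex} if it is convex along every geodesic. It is an \emph{exhaustion} if it is continuous and its sublevel sets are compact. A $C^2$ function is \emph{strongly convex} if its Riemannian Hessian $D^2$ is positive definite. A set is \emph{totally convex} if it contains every geodesic segment whose endpoints it contains. The \emph{soul} $S$ is a compact totally convex submanifold without boundary, and the nearest point projection $\pi\colon M\to S$ is a Riemannian submersion; see Theorem~\ref{soul}. We write $\cV=\ker d\pi$ and $\cH=\cV^\perp$ for the \emph{vertical} and \emph{horizontal} bundles. Horizontal geodesics are bounded, so convex functions are constant on them. The kernel in Theorem~\ref{main} is therefore the smallest possible.

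Greene and Wu~\cite{GW1,GW2} showed that a convex function whose Hessian is locally bounded below by positive constants, in a weak sense, can be approximated by smooth strongly convex functions. They concluded that complete noncompact manifolds of \emph{positive} curvature have smooth strongly convex exhaustions. Their convolution loses a little convexity, and in nonnegative curvature there may be none to spare. The problem of smoothing functions that are merely convex, above all the exhaustion of~\cite{CG}, goes back to this work; see also~\cite{GS,Az}. On convex subsets of $\R^n$, uniform real-analytic approximation was obtained by Azagra~\cite{Az}. Azagra and Stolyarov~\cite{AS} then characterized the functions and hypersurfaces that admit one-sided fine approximation. Their results show that the first assertion of Theorem~\ref{main} does not extend to all convex functions, even on $\R^n$. In nonpositive curvature, Azagra and Ferrera~\cite{AF} obtained $C^1$ approximation by inf-convolution. Smith~\cite{Sm} gave counterexamples to global smoothing on certain flat manifolds. To our knowledge, even the existence of a $C^2$ convex exhaustion was not known under the hypotheses of Theorem~\ref{main}.

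For metrics that are only $C^\infty$, the description of the kernel in Theorem~\ref{main} fails, as do Theorem~\ref{strong} and Corollary~\ref{geometry}(1),(2). A half-cylinder closed by a smooth convex cap shows this. Analyticity alone is not enough either.

\begin{thm}\label{example}
There is a complete real-analytic metric on $\R^2\times\mathbb S^1$ that has a convex exhaustion, and for which every differentiable convex function is constant.
\end{thm}

The main idea of the proof of Theorem~\ref{main} is as follows. In nonnegative curvature, sup-convolution with the squared distance preserves convexity. It even gains convexity in a direction $v$ at $x$, unless the curvature in that direction vanishes along the segment from $x$ to the maximizing point $y$. In that case analyticity makes the curvature vanish on the other side of $x$ too. The reflection of $y$ in $x$ lies closer to the minimum set than $x$ does, and we can borrow strong convexity from there. Near the minimum set we argue by induction on the dimension.

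Section~\ref{S2} studies the functions that are constant along horizontal geodesics. The borrowing argument is carried out in Section~\ref{S3}. Theorem~\ref{main} is proved in Section~\ref{S4}, its consequences in Section~\ref{S5}, and Theorem~\ref{example} in Section~\ref{S6}.

\section{Basic functions}\label{S2}

We first state the known results that we need. Smooth means $C^\infty$, and $\log_x$ is the local inverse of $\exp_x$.

\begin{thm}\label{soul}
\begin{enumerate}
\item {\rm (Cheeger and Gromoll \cite{CG}.)} A nonempty compact totally convex set $A\subset M$ is a topological manifold with possibly empty boundary $\partial A$. Its relative interior $A^\circ$ is a connected totally geodesic submanifold. If $\partial A\neq\emptyset$, then $d(\cdot,\partial A)$ is concave on $A$.

There is a $1$-Lipschitz convex exhaustion $b$ with $\min b=0$ such that $C=\{b=0\}$ has dimension less than $\dim M$. Put $C_0=C$, and let $C_{i+1}$ be the set of points of $C_i$ farthest from $\partial C_i$. The process ends with a compact totally convex submanifold $S$ without boundary, and $M$ is diffeomorphic to the normal bundle of $S$.

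\item {\rm (Perelman \cite{Pe}; smoothness by Wilking \cite{Wi}.)} There is a smooth Riemannian submersion $\pi\colon M\to S$ with $\pi(\exp_p\xi)=p$ for all $p\in S$ and $\xi\perp T_pS$. If $c$ is a geodesic of $S$ and $\xi$ is a parallel normal field along $c$, then $\exp_{c(t)}\xi(t)$ is a horizontal geodesic. If the curvature is positive at one point, then $S$ is a point.
\end{enumerate}
\end{thm}

\begin{thm}\label{tools}
Let $X$ and $Y$ be real-analytic manifolds.
\begin{enumerate}
\item {\rm (Tamm \cite{Ta}; see also \cite{DM}.)} A smooth map $X\to Y$ with subanalytic graph is analytic.
\item {\rm (Glaeser \cite{Gl}; see also \cite{BM}.)} Let $E\colon X\to Y$ be an analytic map that is a submersion on a dense set. Suppose that each compact subset of $Y$ is the image of a compact set. Then $\{u\circ E\colon u\in C^\infty(Y)\}$ is closed in $C^\infty(X)$.
\item {\rm (Whitney \cite{Wh}, Grauert \cite{Gr}.)} Analytic functions are dense in $C^\infty(X)$ for the $C^2$-fine topology.
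\end{enumerate}
\end{thm}

We keep the notation $b$, $C$, $S$, $\pi$. We also use three elementary facts about a convex function $f$ on a complete connected manifold. It is locally Lipschitz. At each $x$ it has a \emph{subgradient}, that is, a vector $\xi$ with $f(\exp_xw)\ge f(x)+\ip{\xi}{w}$ for all $w$. It is an exhaustion as soon as one nonempty sublevel set is compact.

A continuous function will be called \emph{basic} if it is constant along horizontal geodesics. Let $\cB$ be the space of smooth basic functions on $M$. Every horizontal geodesic has the form given in Theorem~\ref{soul}(2), so it is bounded. Hence convex functions on $M$ are basic.

Fix $p\in S$, and put $F=\pi^{-1}(p)$ and $Z=(T_pS)^\perp$. The map $E=\exp_p\colon Z\to F$ is onto; more precisely, each $x\in F$ has a preimage of length $d(x,S)$. Lifting a broken geodesic $c$ of $S$ from $p$ to $q$ horizontally gives a diffeomorphism $h_c\colon F\to\pi^{-1}(q)$. It satisfies
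\begin{equation}\label{hol}
h_c(\exp_p\xi)=\exp_q(P_c\xi),
\end{equation}
where $P_c$ is parallel transport. Let $G\subset O(Z)$ be the closure of the group of the maps $P_c$ coming from loops.

\begin{lem}\label{analytic}
The map $\pi$ is analytic, and $a\cdot E(\xi)=E(a\xi)$ defines an analytic action of the compact Lie group $G$ on $F$.
\end{lem}

\begin{proof}
The submanifold $S$ is totally geodesic, hence analytic. Over $\{d(\cdot,S)\le r\}$ the graph of $\pi$ is an analytic image of the closed normal disc bundle of radius $r$. So the graph is subanalytic, and $\pi$ is analytic by Theorem~\ref{tools}(1). It follows that $F$, $\cH$ and the maps $h_c$ are analytic.

The map $E$ is a local diffeomorphism at $0$, and therefore on a dense set. By Theorem~\ref{tools}(2) and the open mapping theorem, $u\mapsto u\circ E$ is an isomorphism of $C^\infty(F)$ onto a closed subspace $\mathcal E$ of $C^\infty(Z)$. By \eqref{hol}, $\mathcal E$ is invariant under a dense subgroup of $G$, hence under $G$. For $u\in C^\infty(F)$, the map $a\mapsto u\circ E\circ a$ is smooth from $G$ to $C^\infty(Z)$, and so it is smooth into $\mathcal E$. Thus $u(E(a\xi))$ is a well defined smooth function of $(a,E(\xi))\in G\times F$. This shows that the action is well defined and smooth. Its graph is subanalytic for the same reason as that of $\pi$, so it is analytic.
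\end{proof}

Let $B\subset S$ be a small ball. Lifting a fixed broken geodesic from $p$ to its center, followed by its radii, gives an analytic trivialization $\pi^{-1}(B)\cong B\times F$. For $x\in F$ we call $\bigcup_c h_c(G\cdot x)$ a \emph{leaf}. In each trivialization it is $B\times(G\cdot x)$. It is a compact submanifold, and it is the closure of the set of points joined to $x$ by broken horizontal geodesics. So a continuous function is basic exactly when it is constant on leaves. Restriction to $F$ identifies smooth (analytic) basic functions with smooth (analytic) $G$-invariant functions.

Averaging over $G$ now provides a nonnegative exhaustion in $\cB$, and cutoff functions in $\cB$ between any two sublevel sets of $b$. Averaging also preserves analyticity and is continuous in the $C^2$-fine topology. Since $S$ is compact, Theorem~\ref{tools}(3) applied to $F$ gives
\begin{equation}\label{dense}
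\text{analytic basic functions are $C^2$-finely dense in $\cB$.}
\end{equation}

We fix a complete $G$-invariant Riemannian metric on $F$ and carry it to all fibers by the maps $h_c$. We call it the \emph{auxiliary metric} and denote its exponential map by $\exp'$. Finally, let $\cN_x\subset\cV_x$ be the normal space to the leaf through $x$, for the metric of $M$. The trivializations show that $\cN\subset TM$ is locally the zero set of finitely many analytic functions.

The next two lemmas belong to Wilking's theory of dual foliations~\cite{Wi}. We include proofs adapted to our setting.

\begin{lem}\label{parallel}
If $\varphi\in\cB$, then $\nabla\varphi$ is parallel along horizontal geodesics. Hence $\cH\subset\ker D^2\varphi$.
\end{lem}

\begin{proof}
Let $\gamma$ be a nonconstant horizontal geodesic and put $\nu=\nabla\varphi\circ\gamma$. Consider the Jacobi fields $J$ of variations by geodesics that leave the fiber through $\gamma(0)$ orthogonally. These geodesics are horizontal, so $\ip{\nu}{J}$ is constant. Off the discrete set of focal times these fields span the tangent space, and $J'=AJ$ with $A$ symmetric and $A'+A^2+R_\gamma=0$. Here $R_\gamma=R(\cdot,\gamma')\gamma'$. Therefore $\nu'=-A\nu$ and $\nu''=(2A^2+R_\gamma)\nu$, so that
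$$
(|\nu|^2)''=6|\nu'|^2+2\ip{R_\gamma\nu}{\nu}\ge 6|\nu'|^2.
$$
By continuity this holds on all of $\R$. The convex function $|\nu|^2$ is bounded because $\gamma$ is. So it is constant, and $\nu'=0$.
\end{proof}

\begin{lem}\label{flats}
\begin{enumerate}
\item The set $\cN$ is invariant under the geodesic flow.
\item Let $\gamma$ be a horizontal geodesic, and let $\nu$ be a parallel field along it with $\nu(0)\in\cN$. Put $\Gamma(s,t)=\exp_{\gamma(t)}(s\nu(t))$. Then each $\Gamma(s,\cdot)$ is a horizontal lift of $\pi\circ\gamma$, and $\nabla_s\partial_t\Gamma=0$.
\end{enumerate}
In particular, parallel transport along a geodesic tangent to $\cN$ preserves $\cH$ and $\cV$.
\end{lem}

\begin{proof}
Let $F_0\subset F$ be the open dense union of the principal orbits, and let $M_0$ be the union of the leaves through $F_0$. These leaves are the fibers of a submersion $q\colon M_0\to Y=F_0/G$. For $\chi\in C_c^\infty(Y)$ we have $\chi\circ q\in\cB$, and $|\nabla(\chi\circ q)|$ is basic by Lemma~\ref{parallel}. So $q$ is a Riemannian submersion for some metric on $Y$. This gives (1) for short times over $M_0$.

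Suppose that $\gamma(0)\in M_0$. Choose $\chi$ so that the geodesic of $Y$ with initial velocity $dq(\nu(0))$ is a gradient line of $\chi$ for a short time. A suitable function that is linear in normal coordinates will do. Put $W=\nabla(\chi\circ q)$. Then $\nu=W\circ\gamma$ by Lemma~\ref{parallel}, and for small $s$ the curves $\Gamma(\cdot,t)$ are integral curves of $W$. Let $X$ be the horizontal lift of a vector field on $S$. The field $[X,W]$ is vertical, and for every vertical field $U$,
$$
\ip{[X,W]}{U}=-\ip{\nabla_WX}{U}=\ip{X}{\nabla_WU}=\ip{X}{\nabla_UW}=\ip{\nabla_XW}{U}=0.
$$
So the flow of $W$ carries $\gamma$ to horizontal lifts of $\pi\circ\gamma$. Also $\nabla_s\partial_t\Gamma=\nabla_tW=0$. This is (2) for small $s$. All the conclusions are analytic conditions in $s$, so they hold for every $s$.

The conclusions are also closed conditions on the initial data. It remains to see that $\cN|_{M_0}$ is dense in $\cN$. In a trivialization, $\cN$ corresponds to the covectors on $F$ that annihilate the orbits. These in turn correspond to the vectors $w$ normal to the orbits for the auxiliary metric. By the slice theorem, there are normal vectors $w_j\to w$ at the same point and numbers $s_j\to0$ with $\exp'(s_jw_j)\in F_0$. The velocities of these auxiliary geodesics at time $s_j$ are normal to the orbits, and they tend to $w$.
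\end{proof}

Let $h$ be a continuous field of quadratic forms and let $u$ be a continuous function. We write $D^2u\ge h$ on an open set if $(u\circ\gamma)''\ge h(\gamma')$, in the sense of distributions, for all geodesics $\gamma$ in that set. Such a function is locally the sum of a convex function and a smooth one, so it is locally Lipschitz.

An equivalent condition is that for every $x$ and $\delta>0$ there is a smooth \emph{lower support} $\ell$ at $x$ with $D^2\ell(x)\ge h-\delta|\cdot|^2$. By a lower support we mean that $\ell\le u$ near $x$, with equality at $x$. Sufficiency is the usual one-dimensional criterion. For necessity, subtract from $u$ a smooth function whose Hessian at $x$ is $h-\delta|\cdot|^2$. The difference is convex near $x$, and a subgradient gives the support.

\begin{lem}\label{smoothing}
Let $u$ be basic on $M$, and suppose that $D^2u\ge h$ near a compact set $K$. For every $\delta>0$ there is $\varphi\in\cB$ such that $|\varphi-u|<\delta$ and $D^2\varphi\ge h-\delta|\cdot|^2$ on $K$.
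\end{lem}

\begin{proof}
We apply the convolution of Greene and Wu~\cite{GW2} along the fibers. After multiplying $u$ by a function of $b$, we may assume that it has compact support. Put
$$
u_r(x)=\int_{\cV_x}u(\exp'_x(rw))\,\theta(w)\,dw,
$$
where $\theta\,dw$ is a fixed smooth, compactly supported probability measure, radial for the auxiliary metric. For small $r$ this function is smooth on $F$. It is basic because the maps $h_c$ are auxiliary isometries. So $u_r\in\cB$, and $u_r\to u$ uniformly.

A local orthonormal frame exhibits $u_r$ locally as an average of functions $u\circ T$. The maps $T$ tend to the identity in $C^2$, uniformly, as $r\to0$. If $\ell$ is a lower support of $u$ at $T(x)$, then $\ell\circ T$ is one of $u\circ T$ at $x$, and
$$
D^2(\ell\circ T)(v,v)=D^2\ell(dT\,v,dT\,v)+d\ell(\nabla dT(v,v)).
$$
At the point of contact, $|d\ell|$ is at most the local Lipschitz constant of $u$. Hence $D^2(u\circ T)\ge h-\delta|\cdot|^2$ near $K$ for small $r$. This inequality passes to averages.
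\end{proof}

\section{Propagation of strong convexity}\label{S3}

We say that $\varphi\in\cB$ is \emph{vertically positive} on a set if $D^2\varphi$ is positive definite on $\cV$ at each of its points. By Lemma~\ref{parallel}, $D^2\varphi$ is then nonnegative there, with kernel $\cH$. A compact set is \emph{admissible} if some $\varphi\in\cB$ is vertically positive on it. Such a set has an admissible neighborhood.

\begin{prop}\label{propagation}
If $C$ is admissible, then every compact subset of $M$ is admissible.
\end{prop}

For nearby points $x$ and $y$, let $\sigma(x,y)=\exp_x(-\log_xy)$ be the reflection of $y$ in $x$. The proof rests on the following rigidity property of this map.

\begin{lem}\label{reflection}
Let $d(x,y)$ be less than the injectivity radius at $x$. Put $\alpha(s)=\exp_x(s\log_xy)$ for $s\in\R$, and let $v(s)$ be a parallel field along $\alpha$. Put $x_t=\exp_x(tv(0))$ and $y_t=\exp_y(tv(1))$. Then
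$$
\frac{d^2}{dt^2}\Big|_{t=0}d(x_t,y_t)^2\le0.
$$
If equality holds, then at $t=0$ the curve $\sigma(x_t,y_t)$ has velocity $v(-1)$ and zero covariant acceleration.
\end{lem}

\begin{proof}
Write $T=\alpha'$ and $k(s)=\ip{R(v,T)T}{v}\ge0$. Compare $d(x_t,y_t)^2$ with the energy of the curve $s\mapsto\exp_{\alpha(s)}(tv(s))$. The second variation formula bounds the derivative in question by $-2\int_0^1k\,ds$.

Suppose that equality holds. Then $k=0$ on $[0,1]$, and by analyticity $k=0$ on $\R$. So the nonnegative function $\ip{R(X,Y)Y}{X}$ has a minimum at $(X,Y)=(v(s),T(s))$ for every $s$. Differentiating it in $X$, in $Y$ and in the base point gives
$$
R(v,T)T=0,\qquad R(v,T)v=0,\qquad \ip{(\nabla_wR)(v,T)T}{v}=0\quad\text{for all }w.
$$
The derivative of the second identity along $\alpha$ is $(\nabla_TR)(v,T)v=0$. The second Bianchi identity and the symmetries of $\nabla R$ give
$$
\ip{(\nabla_wR)(v,T)T}{v}=\ip{(\nabla_vR)(v,T)T}{w}-\ip{(\nabla_TR)(v,T)v}{w}.
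$$
Hence $(\nabla_vR)(v,T)T=0$ as well.

Let $\alpha_t(s)=\exp_{x_t}(s\log_{x_t}y_t)$ and $J=\partial_t\alpha_t$. At $t=0$, both $J$ and $v$ are Jacobi fields, and they agree at $s=0$ and $s=1$. So they agree for all $s$, and $\nabla_sJ=\nabla_t\partial_s\alpha_t=0$ at $t=0$. Apply $\nabla_t$ to the Jacobi equation for $J$ and commute the derivatives. For $a=\nabla_tJ|_{t=0}$ we get
$$
a''+R(a,T)T=-(\nabla_TR)(v,T)v-(\nabla_vR)(v,T)T=0.
$$
Since $x_t$ and $y_t$ are geodesics, $a(0)=a(1)=0$. So $a$ vanishes identically. Now use that $\sigma(x_t,y_t)=\alpha_t(-1)$.
\end{proof}

The function constructed below is a relative of the regularization of Lasry and Lions~\cite{LL}. Step 1 uses the estimate behind the subgradient method of Ferreira and Oliveira~\cite{FO}.

\begin{proof}[Proof of Proposition~\ref{propagation}]
Let $\rho=d(\cdot,C)$ and $K_r=\{\rho\le r\}$. Let $r_0>0$ be the supremum of the numbers $r$ for which $K_r$ is admissible, and suppose that $r_0<\infty$. We will show that $K=K_{r_0}$ is admissible. Then so is $K_r$ for some $r>r_0$, which is a contradiction.

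Choose $L$ with $K\subset\{b<L\}$, and put $\Omega=\{b\le L+1\}$. Fix $r_*>0$ so small that the following holds for all $x\in\Omega$. The ball $B(x,r_*)$ is geodesically convex, and $d^2$ is smooth on $B(x,2r_*)^2$. Moreover, for $y\in B(x,r_*)$ the Hessian of
$$
z\mapsto\tfrac14d(y,z)^2-\tfrac12d(x,z)^2
$$
is at most $-\frac14|\cdot|^2$ on $B(x,r_*)$. The function $b$ has a positive lower bound on $K\cap\{\rho\ge r_0/2\}$. So we can fix $0<\tau<r_*/5$ and $0<r_1<r_0$ such that
\begin{equation}\label{tau}
\rho(x)^2-2\tau b(x)+3\tau^2\le r_1^2\qquad\text{for all }x\in K.
\end{equation}
Let $\varphi\in\cB$ be vertically positive on $K_{r_1}$.

For $x\in\Omega$, $d(x,y)\le4\tau$ and small $|\lambda|$, the function
$$
z\mapsto\frac{d(y,z)^2}{4\tau}-\frac{d(x,z)^2}{2\tau}-\lambda\varphi(z)
$$
is strongly concave on $B(x,r_*)$. Its critical points are the solutions of
\begin{equation}\label{critical}
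\log_zx=\tfrac12\log_zy+\lambda\tau\nabla\varphi(z).
\end{equation}
For $\lambda=0$ the solution is $\sigma(x,y)$. By the implicit function theorem, for small $|\lambda|$ there is exactly one solution in the ball, and it is smooth in $(\lambda,x,y)$. Let $c_\lambda(x,y)$ be the critical value. Then
\begin{equation}\label{expansion}
c_\lambda(x,y)=\frac{d(x,y)^2}{2\tau}-\lambda\,\varphi(\sigma(x,y))+O(\lambda^2)
\end{equation}
in the $C^2$ norm with respect to $(x,y)$. Define a continuous function on $\Omega$ by
$$
u_\lambda(x)=\max\{b(y)-c_\lambda(x,y)\colon d(x,y)\le3\tau\}.
$$
We call $(x,y)$ a \emph{$\lambda$-pair} if the maximum is attained at $y$. When $d(x,y)=3\tau$ we have $b(y)-c_0(x,y)\le b(x)-3\tau/2$. So for small $|\lambda|$ every $\lambda$-pair has $d(x,y)<3\tau$.

\smallskip
\emph{Step 1. If $(x,y)$ is a $0$-pair and $x\in K$, then $\sigma(x,y)\in K_{r_1}$.}

Let $\xi$ be a subgradient of $b$ at $y$, so that $|\xi|\le1$. Since $b-d(x,\cdot)^2/(2\tau)$ has a local maximum at $y$, we have $\xi=-\tau^{-1}\log_yx$. Thus $x=\exp_y(-\tau\xi)$ and $\sigma(x,y)=\exp_y(-2\tau\xi)$. Also $b(y)\ge b(x)$.

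Let $o\in C$ be a point nearest to $x$, and put $e(s)=d(\exp_y(-s\xi),o)^2$. Since the curvature is nonnegative, $e(s)-s^2$ is concave. Write $o=\exp_yw$ with $|w|=d(y,o)$. The first variation formula gives
$$
e'(0+)\le2\ip{\xi}{w}\le2(b(o)-b(y))\le-2b(x).
$$
Hence $e(2\tau)\le e(\tau)-2\tau b(x)+3\tau^2$. The claim follows from \eqref{tau}.

\smallskip
\emph{Step 2. The function $u_\lambda$ is basic on $\Omega$.}

Let $(x,y)$ be a $\lambda$-pair, and let $z$ solve \eqref{critical}. As $b$ is constant on the leaf through $y$, the restriction of $c_\lambda(x,\cdot)$ to this leaf has a local minimum at $y$. The gradient of $c_\lambda(x,\cdot)$ at $y$ is $-(2\tau)^{-1}\log_yz$, so $\log_yz\in\cN_y$. By Lemma~\ref{flats}(1), $\log_zy\in\cN_z$. Since $\nabla\varphi(z)\in\cN_z$, equation \eqref{critical} gives $\log_zx\in\cN_z$. In particular $\pi(x)=\pi(y)=\pi(z)$.

Take any geodesic of $S$ starting at this point. Let $x(t)$, $y(t)$, $z(t)$ be its horizontal lifts starting at $x$, $y$, $z$. By Lemmas~\ref{flats}(2) and~\ref{parallel}, the fields
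$$
\log_{z(t)}x(t),\qquad\log_{z(t)}y(t),\qquad\nabla\varphi(z(t))
$$
are parallel for small $|t|$. So \eqref{critical} persists, and $c_\lambda(x(t),y(t))$ is constant. The value $b(y(t))$ is constant too. Therefore $u_\lambda(x(t))\ge u_\lambda(x)$ for small $|t|$.

We have shown that the restriction of $u_\lambda$ to a horizontal geodesic has a local minimum at every point. A continuous function on $\R$ with this property is constant, because its superlevel sets are both open and closed.

\smallskip
\emph{Step 3. The Hessian of $u_\lambda$.}

For $v\in T_xM$ let $Pv$ be its parallel transport to $y$ along the short geodesic. Put
$$
Q_\lambda(x,y,v)=-\frac{d^2}{dt^2}\Big|_{t=0}c_\lambda\big(\exp_x(tv),\exp_y(tPv)\big).
$$
By \eqref{expansion}, $Q_\lambda=Q_0+\lambda Q'+O(\lambda^2)$ uniformly for $|v|\le1$. Here $Q'$ is the second derivative of $\varphi\circ\sigma$ along the same pair of geodesics. By Lemma~\ref{reflection}, $Q_0\ge0$ everywhere.

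Let $\mathcal A$ be the compact set of triples $(x,y,v)$ such that $x\in K$, $(x,y)$ is a $0$-pair, and $v$ is a vertical unit vector. Suppose that $Q_0$ vanishes at such a triple. Lemma~\ref{reflection} then gives
$$
Q'(x,y,v)=D^2\varphi\big(v(-1),v(-1)\big),
$$
evaluated at $\sigma(x,y)$. This point lies in $K_{r_1}$ by Step 1. The geodesic through $y$, $x$ and $\sigma(x,y)$ is tangent to $\cN$ by Step 2. So $v(-1)$ is vertical, by Lemma~\ref{flats}, and $Q'(x,y,v)>0$.

By compactness there are $m,\eta>0$ such that $mQ_0+Q'>2\eta$ on a neighborhood $\mathcal A'$ of $\mathcal A$. Since $Q_0\ge0$, for small $\lambda>0$ we get
$$
Q_\lambda\ge\lambda(mQ_0+Q')-O(\lambda^2)\ge\lambda\eta\quad\text{on }\mathcal A'.
$$
Limits of $\lambda$-pairs as $\lambda\to0$ are $0$-pairs. So we can fix a small $\lambda>0$ and an open set $K\subset U\subset\{b<L\}$ with the following property: $(x,y,v)\in\mathcal A'$ whenever $x\in U$, $(x,y)$ is a $\lambda$-pair, and $v$ is a vertical unit vector.

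For such a pair, let $\xi$ be a subgradient of $b$ at $y$. The function
$$
\exp_xv\longmapsto b(y)+\ip{\xi}{Pv}-c_\lambda(\exp_xv,\exp_yPv)
$$
is a smooth lower support of $u_\lambda$ at $x$. Its Hessian at $x$ is $Q_\lambda(x,y,\cdot)$. These quadratic forms are uniformly bounded, and they are at least $\lambda\eta|\cdot|^2$ on $\cV$. Hence, for a large constant $m'$,
$$
D^2u_\lambda(v,v)\ge\tfrac12\lambda\eta\,|v^{\cV}|^2-m'|v^{\cH}|^2\quad\text{on }U,
$$
where $v^{\cV}$ and $v^{\cH}$ are the components of $v$.

Multiply $u_\lambda$ by a continuous function of $b$ that equals $1$ for $b\le L$ and $0$ for $b\ge L+1$. By Step 2 the product is a basic function on $M$. Lemma~\ref{smoothing} now gives an element of $\cB$ that is vertically positive on $K$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S4}

We use induction on $\dim M$, and assume that Theorem~\ref{main} holds in all smaller dimensions. For $\dim M=1$ this assumption is empty. To apply it, we place $C$ inside a complete manifold of its own dimension. The extension of totally geodesic submanifolds used here is classical; compare~\cite{He}.

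\begin{lem}\label{extension}
There are a complete connected analytic Riemannian manifold $N$ with $\dim N=\dim C$ and an analytic totally geodesic isometric immersion $\iota\colon N\to M$ with the following properties. The set $\iota^{-1}(C)$ is compact, and $\iota$ maps it bijectively onto $C$. The set $\iota^{-1}(C^\circ)$ is open in $N$.
\end{lem}

\begin{proof}
Let $k=\dim C$. Let $\mathcal T$ be the set of all tangent planes to $k$-dimensional totally geodesic submanifolds of $M$. If $\Pi\in\mathcal T$ is based at $x$, and $r$ is less than the injectivity radius at $x$, put $D(\Pi,r)=\exp_x\{v\in\Pi\colon|v|<r\}$. This is a connected analytic submanifold. Its second fundamental form vanishes near $x$, and hence everywhere.

The sets of tangent planes to the discs $D(\Pi,r)$ are the charts of an analytic $k$-manifold structure on $\mathcal T$. It is Hausdorff, since its topology is finer than that of the Grassmann bundle. The base point map $\iota$ is a totally geodesic immersion. The injectivity radius of $M$ has a positive lower bound on bounded sets, so every component of $\mathcal T$ is complete in the induced metric. Let $N$ be the component that contains the open set $O$ of tangent planes to $C^\circ$.

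Fix $\Pi_0\in O$, and join it to a given $\Pi\in\iota^{-1}(C)$ by a geodesic of $N$. The image of this geodesic lies in $C$, by total convexity. It lies in $C^\circ$ except possibly for its endpoint, by the concavity of $d(\cdot,\partial C)$. Uniqueness of geodesics in $N$ then shows that $\Pi\in\overline O$. So $\iota^{-1}(C)=\overline O$. The set $O$ is bounded, since minimizing geodesics between points of $C^\circ$ stay in $C^\circ$. Thus $\overline O$ is compact and $\iota(\overline O)=C$.

Finally, let $x\in C$, and take $x'\in C^\circ$ close to $x$. The short geodesics from $x'$ to points of $C$ are tangent to $C^\circ$. So near $x$ the set $C$ lies in the single disc $D(T_{x'}C^\circ,r)$. The tangent planes of $C^\circ$ therefore have only one limit at $x$. This proves injectivity, and it follows that $\iota^{-1}(C^\circ)=O$.
\end{proof}

\begin{lem}\label{start}
The set $C$ is admissible.
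\end{lem}

\begin{proof}
The manifold $N$ has nonnegative curvature, and $\dim N<\dim M$. If $N$ is noncompact, let $\cH_N$ be its horizontal bundle. Let $\psi$ be an analytic convex function on $N$ with $\ker D^2\psi=\cH_N$, given by the induction hypothesis. If $N$ is compact, put $\cH_N=TN$ and $\psi=0$. In both cases $\cH_N$ is an analytic subbundle of $TN$. It consists exactly of the velocities of bounded geodesics, because $\psi$ is constant on every such geodesic. Note also that $b\circ\iota$ is convex with a compact minimum set, so it is an exhaustion of $N$.

We claim that $d\iota$ maps each fiber of $\cH_N$ onto the corresponding fiber of $\cH$. A horizontal geodesic of $M$ through a point of $C^\circ$ stays in $C$. It is therefore the image of a bounded geodesic of $N$. So $\cH\subset d\iota(\cH_N)$ over $C^\circ$. On the other hand, a bounded geodesic of $M$ through a point of $S$ lies in $C_0$. If it lies in $C_i\ne S$, then the bounded concave function $d(\cdot,\partial C_i)$ is constant on it, so it lies in $C_{i+1}$. Hence it lies in $S$. This shows that the rank of $\cH_N$ is at most $\dim S$, which is the rank of $\cH$. The claim thus holds on the open set $\iota^{-1}(C^\circ)$, and by analyticity on all of $N$.

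For small $\eta>0$, $\iota$ embeds $N_0=\{b\circ\iota<2\eta\}$, and we regard $N_0$ as a submanifold of $M$. By the claim, a broken horizontal geodesic that starts in $N_0$ stays in a compact level set of $b|_{N_0}$. So $N_0$ is a union of leaves, and its normal vectors belong to $\cN$. For small $r>0$, the set
$$
W=\{\exp_x\nu\colon x\in N_0,\ b(x)<\eta,\ \nu\perp T_xN_0,\ |\nu|<r\}
$$
is a tubular neighborhood containing $C$. Define $u$ on $W$ by
$$
u(\exp_x\nu)=\psi(x)+m|\nu|^2.
$$
The normal bundle of $N_0$ is parallel. So Lemma~\ref{flats}(2) shows that horizontal geodesics starting in $W$ stay in $W$, and that $u$ is constant on them.

At points of $C$, the restriction of $D^2u$ to $TN_0$ is $D^2\psi$, which is positive definite on $TN_0\cap\cV$. The term $m|\nu|^2$ contributes $2m|v^\perp|^2$ to $D^2u(v,v)$, where $v^\perp$ is the component normal to $N_0$. So for large $m$, $D^2u$ is positive definite on $\cV$ along $C$. It remains to multiply $u$ by a cutoff in $\cB$ that is supported in $W$ and equals $1$ near $C$.
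\end{proof}

By Lemma~\ref{start} and Proposition~\ref{propagation}, all compact sets are admissible. Let $f$ and $\eps$ be as in Theorem~\ref{main}. As in~\cite{AS}, we first raise $f$ by compactly supported convex modifications, and then we smooth the result.

For $j\ge1$ choose $\varphi_j\in\cB$ vertically positive on $\{f\le j+1\}$. After scaling it and adding a constant, we have $j<\varphi_j<j+1$ on that set. Let $f_j=\max\{f,\varphi_j\}$ on $\{f\le j+1\}$, and $f_j=f$ elsewhere. Then $f_j$ is convex, $f_j-f$ is nonnegative with compact support, and $f_j=\varphi_j>f$ on $\{f\le j\}$. Choose $\theta_j>0$ with $\sum\theta_j<1$ and $\theta_j(f_j-f)\le2^{-j-1}\eps$. Put
$$
u=f+\sum_{j\ge1}\theta_j(f_j-f).
$$
The functions $u$ and $u-\theta_jf_j$ are limits of convex functions, so they are convex. Thus $u$ is basic, and
$$
f<u\le f+\eps/2\ \text{ on }M,\qquad D^2u\ge\theta_jD^2\varphi_j\ \text{ on }\{f<j\}.
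$$

We smooth $u$ by Richberg's gluing method~\cite{Ri}. Let $\beta\in\cB$ be a nonnegative exhaustion, and put $A_j=\{|\beta-j|\le1\}$ for $j\ge0$. Let $\chi\colon\R\to[-1,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and to $-1$ outside $(-\frac34,\frac34)$. Choose $\delta_j>0$ so small that $4\delta_j<\eps$ on $A_j$, and that near $A_j$ the Hessian of
$$
u_j=u+\delta_j\chi(\beta-j)
$$
has a lower bound that is positive definite on $\cV$. Lemma~\ref{smoothing} gives $g_j\in\cB$, vertically positive on $A_j$, with $|g_j-u_j|<\delta_j/2$ there. Let $\theta$ be a smooth probability density supported in $[-\frac14,\frac14]$, and set
$$
\tilde g(x)=\int\max_{j\colon x\in A_j}\big(g_j(x)+\delta_jt_j\big)\prod_{j\colon x\in A_j}\theta(t_j)\,dt_j.
$$
At each $x$ some index satisfies $|\beta(x)-j|\le\frac12$, and its term exceeds $u(x)$. The terms with $|\beta(x)-j|\ge\frac34$ are less than $u(x)$, so they do not affect the maximum. Hence $\tilde g$ is locally a smooth convex function of a fixed finite set of the $g_j$, with nonnegative partial derivatives that sum to $1$. It follows that $\tilde g\in\cB$ is vertically positive on $M$, and that $u<\tilde g<u+\eps/2$.

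Vertical positivity and the inequalities $f<\tilde g<f+\eps$ are open conditions in the $C^2$-fine topology. By \eqref{dense}, some analytic basic function $g$ satisfies them. By Lemma~\ref{parallel}, $g$ is convex and $\ker D^2g=\cH$.

Now take $f=b$ and $\eps=1$. Along a unit speed geodesic $\gamma$, the convex function $g\circ\gamma$ is at most $b(\gamma(0))+1+|t|$. So $g$ is a $1$-Lipschitz exhaustion. Finally, let $f$ be any convex function. Then $\max\{f,b-j\}$ is a convex exhaustion, and for large $j$ it equals $f$ on a given compact set. This proves the last assertion and completes the induction. \qed

\section{Proofs of Theorem~\ref{strong} and of Corollaries~\ref{hypersurfaces} and~\ref{geometry}}\label{S5}

Throughout this section, $g$ is a function provided by Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{strong}]
$(1)\implies(4)$: The soul is a closed contractible manifold, hence a point. So $\cH=0$, and Theorem~\ref{main} applies.

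$(4)\implies(3)$: Take $f=b$.

$(3)\implies(2)$: A convex function is constant on a closed geodesic.

$(2)\implies(1)$: A closed manifold of positive dimension has a closed geodesic, by the theorem of Lyusternik and Fet. So $S$ is a point, and $M$ is diffeomorphic to a Euclidean space.

The last assertion follows from Theorem~\ref{soul}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hypersurfaces}]
We first show that a horizontal geodesic that meets $V$ lies in $V$. We may assume that $\dim S>0$. The geodesic flow on horizontal unit vectors covers the geodesic flow of $S$, and it maps fibers to fibers by auxiliary isometries. So it preserves a measure of full support, which is finite over each invariant set $\{b<L\}$. By Poincar\'e recurrence, almost every horizontal geodesic starting in $\operatorname{int}V$ returns there at arbitrarily large positive and negative times. Such a geodesic lies in $V$, by total convexity. Since $V$ is the closure of its interior, the assertion follows by passing to limits.

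The function $u=-d(\cdot,M\setminus V)$ is convex on $V$ and vanishes outside $V$. By the above it is basic. Choose $\eta>0$ so that $\{u<-3\eta\}$ is nonempty and contains $V\setminus U$. The set $K=\{u\le-\eta\}$ is compact and totally convex. Apply Lemma~\ref{smoothing} to $u+\delta g$ with $\delta>0$ small, and then apply \eqref{dense}. We get an analytic $\varphi\in\cB$ that is vertically positive on $K$, with $|\varphi-u|<\eta$ there. Put
$$
V_I=\{x\in K\colon\varphi(x)\le-2\eta\}.
$$
This set is totally convex, it lies in $\{u<-\eta\}$, and it contains $\{u<-3\eta\}$. The function $\varphi$ is convex on $K$ and takes values below $-2\eta$ there. So its differential does not vanish on $K\cap\{\varphi=-2\eta\}$, and $\partial V_I$ is an analytic hypersurface.

Suppose that $V=\{f\le0\}$ with $f$ convex on $M$. Then $f$ is an exhaustion, and $\{f\le2\eta\}\subset V\cup U$ for small $\eta>0$. Take an analytic convex $g_1$ with $f<g_1<f+\eta$, and put $V_O=\{g_1\le2\eta\}$.
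\end{proof}

\begin{proof}[Proof of Corollary~\ref{geometry}]
(1) We know that horizontal geodesics are bounded. Conversely, $g$ is constant on a bounded geodesic, so its velocity lies in $\ker D^2g=\cH$.

(2) If $w$ is harmonic, then $\Delta(g\circ w)=\operatorname{tr}D^2g(dw,dw)\ge0$. The integral of the left side is zero, so $dw$ takes values in $\cH$.

(3) Since $\nabla g$ is vertical, the critical points of $g|_F$ are critical points of $g$. They are nondegenerate minima of $g|_F$. Their basins for the negative gradient flow are disjoint open sets that cover the connected manifold $F$. So there is exactly one. The same holds in every fiber. By Lemma~\ref{parallel}, the critical set contains each horizontal geodesic that meets it. It is therefore a horizontal section of $\pi$, and its tangent bundle is the kernel of $D^2g$.
\end{proof}

\section{Proof of Theorem~\ref{example}}\label{S6}

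Let $A(t)=t^2-\sin(t^2)$. This function is even and strictly increasing on $[0,\infty)$. Its derivative vanishes exactly at the points $\pm t_k$, where $t_k=\sqrt{2\pi k}$ and $k\ge0$. Give $\R^2\times\mathbb S^1$ the analytic metric
$$
dx^2+dy^2+w^2d\theta^2,\qquad w(x,y)=1+\big(A(x)-A(y)\big)^2.
$$
It is complete, because the projection to $\R^2$ is proper and $1$-Lipschitz.

The Hessian of the function $\pm x$ is $\pm ww_x\,d\theta^2$, and $w_x=2(A(x)-A(y))A'(x)$. So this Hessian is nonnegative wherever $\pm x\ge|y|$. The same holds with $x$ and $y$ interchanged. Thus $f=\max\{|x|,|y|\}$ has at every point a lower support with nonnegative Hessian at that point. Hence $f$ is a convex exhaustion.

Let $u$ be a differentiable convex function, and let $\bar u(x,y)$ be its average over the rotations in $\theta$. Then $\bar u$ is convex on the manifold. It is differentiable by dominated convergence. The planes $\{\theta=\mathrm{const}\}$ are totally geodesic, so $\bar u$ is convex on $\R^2$, and hence of class $C^1$.

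Consider a unit speed geodesic tangent at $t=0$ to the circle over $P\in\R^2$. Its projection is even in $t$ and equals $P+\frac{t^2}{2}(\nabla w/w)(P)+o(t^2)$. Along it $\bar u$ is even and convex, so it has a minimum at $t=0$. Therefore
$$
\ip{\nabla\bar u}{\nabla w}\ge0\quad\text{on }\R^2.
$$
Fix $k\ge1$. On the vertical sides of the square $[-t_k,t_k]^2$ we have $w_x=0$, and $yw_y<0$ except at finitely many points. So $y\bar u_y\le0$ there. Since $\bar u_y$ is nondecreasing in $y$, it vanishes on these sides. Likewise $\bar u_x=0$ on the horizontal sides. So the four corners are critical points of $\bar u$, hence global minima, and $\bar u$ is constant on the square. As $k$ is arbitrary, $\bar u$ is constant.

The rotates of $u$ are convex and have a constant average. So $u$ is affine along every geodesic. The circles over the diagonals $\{|x|=|y|\}$ are closed geodesics, since $\nabla w=0$ there. Hence $u$ is constant on each of these circles. On each plane $\{\theta=\mathrm{const}\}$, $u$ is affine, so it is determined by its values on the diagonals. It follows that $u$ does not depend on $\theta$. Thus $u=\bar u$ is constant. \qed

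\medskip

We close by noting the limits of the method. The function $\varphi$ in Proposition~\ref{propagation} is replaced at each step by one with much weaker convexity, and we obtain no quantitative lower bound for $D^2g$ on $\cV$. Also, for convex functions that are not exhaustions we obtain only locally uniform approximation. We do not know whether the criteria of~\cite{AS}, in terms of lines and rays, have counterparts on $M$.

\begin{thebibliography}{99}

\bibitem{Az} D. Azagra, \emph{Global and fine approximation of convex functions}, Proc. London Math. Soc. (3) 107 (2013), 799--824.

\bibitem{AF} D. Azagra and J. Ferrera, \emph{Inf-convolution and regularization of convex functions on Riemannian manifolds of nonpositive curvature}, Rev. Mat. Complut. 19 (2006), 323--345.

\bibitem{AS} D. Azagra and D. Stolyarov, \emph{Inner and outer smooth approximation of convex hypersurfaces. When is it possible?}, arXiv:2204.07498.

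\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Composite differentiable functions}, Ann. of Math. (2) 116 (1982), 541--558.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. (2) 96 (1972), 413--443.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Extending Tamm's theorem}, Ann. Inst. Fourier 44 (1994), 1367--1395.

\bibitem{FO} O. P. Ferreira and P. R. Oliveira, \emph{Subgradient algorithm on Riemannian manifolds}, J. Optim. Theory Appl. 97 (1998), 93--104.

\bibitem{Gl} G. Glaeser, \emph{Fonctions compos\'ees diff\'erentiables}, Ann. of Math. (2) 77 (1963), 193--209.

\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. (2) 68 (1958), 460--472.

\bibitem{GS} R. E. Greene and K. Shiohama, \emph{Convex functions on complete noncompact manifolds: differentiable structure}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 357--367.

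\bibitem{GW1} R. E. Greene and H. Wu, \emph{$C^\infty$ convex functions and manifolds of positive curvature}, Acta Math. 137 (1976), 209--245.

\bibitem{GW2} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 47--84.

\bibitem{He} R. Hermann, \emph{Existence in the large of totally geodesic submanifolds of Riemannian spaces}, Bull. Amer. Math. Soc. 66 (1960), 59--61.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{Pe} G. Perelman, \emph{Proof of the soul conjecture of Cheeger and Gromoll}, J. Differential Geom. 40 (1994), 209--212.

\bibitem{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

\bibitem{Sm} P. A. N. Smith, \emph{Counterexamples to smoothing convex functions}, Canad. Math. Bull. 29 (1986), 308--313.

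\bibitem{Ta} M. Tamm, \emph{Subanalytic sets in the calculus of variation}, Acta Math. 146 (1981), 167--199.

\bibitem{Wh} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem{Wi} B. Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. 17 (2007), 1297--1320.

\end{thebibliography}

\end{document}
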